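# The continued fraction of a typical algebraic number

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Khintchine [14] asked whether a real algebraic number of degree at least three must have unbounded partial quotients. Lang [16] went further, and expected these numbers to obey the laws of Gauss–Kuzmin and of Lévy, as almost all real numbers do. Computations support this belief [17].

The known results exclude only very regular expansions. Adamczewski and Bugeaud [1] deduced from the Subspace Theorem that many stammering continued fractions are transcendental. Bugeaud [6] then proved that, for an algebraic number of degree at least three, the number of blocks of $n$ consecutive partial quotients is superlinear in $n$. Stephan [21] showed that it exceeds $n(\log n)^c$ infinitely often, for every $c<1/2$. These statements say nothing about the frequency of a given partial quotient, or even about its occurrence.

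We prove here that the Gauss–Kuzmin law holds *in probability* for the algebraic numbers of given degree, *uniformly in the number of partial quotients*. The numbers are ordered by their size, which bounds their denominator and their conjugates. Since there are only $X^{O(1)}$ numbers of size at most $X$, their distribution on the real line can account for only $O(\log X)$ partial quotients. We reach the first $\exp(X^\delta)$ of them, and any later range as well. We also prove that most of these numbers have infinitely many partial quotients larger than a power of $X$.

This falls short of the conjectures of Khintchine and Lang, which remain open for every single number. Our only arithmetic input is that algebraic numbers are stable under the maps $\xi\mapsto(\xi+j)/m$, so the results hold in degree two as well. The ordering by size is essential, and we obtain nothing comparable for the ordering by height.

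Section 2 contains two theorems on arbitrary irrational numbers, which are applied to algebraic numbers in Section 3. The proofs occupy Sections 4 to 6.

## 2. Two theorems on the numbers $(\xi+j)/m$

Let $x=[a_0;a_1,a_2,\ldots]$ be irrational, with convergents $p_n/q_n$, and put $B(x)=\limsup a_n$. Let $W=w_1\ldots w_k$ be a non-empty word on the positive integers. We write $q(W)$ for the denominator of $[0;w_1,\ldots,w_k]$, and $I_W$ for the open interval with endpoints $[0;w_1,\ldots,w_k]$ and $[0;w_1,\ldots,w_k+1]$. Its length is at least $1/(2q(W)^2)$. Set
$$
\gamma(W)=\frac1{\log 2}\int_{I_W}\frac{dy}{1+y},\qquad \beta=\frac{\pi^2}{12\log 2},
$$
$$
D_N(W,x)=\#\{1\le n\le N:\ a_n\ldots a_{n+k-1}=W\}.
$$
The laws of Gauss–Kuzmin and of Lévy assert that $D_N(W,x)/N\to\gamma(W)$ and $(\log q_N)/N\to\beta$ for almost every $x$.

**Theorem 1.** *Let $W$ be a word and let $\varepsilon>0$. There exist $\delta>0$ and $m_0$ with the following property. Let $\xi$ be irrational, let $m\ge m_0$ be an integer, and let $N_0\ge\log m$. For all but at most $m^{1-\delta}$ integers $j$ with $0\le j<m$, the number $x=(\xi+j)/m$ satisfies*
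$$
|D_N(W,x)-\gamma(W)N|\le\varepsilon N \tag{1}
$$
*and*
$$
-\varepsilon N\le\log q_N-\beta N\le\varepsilon N+\sum_{1\le n\le N,\ a_n>m^\delta}\log(a_n+1) \tag{2}
$$
*for every integer $N$ with $N_0\le N\le N_0\exp(m^\delta)$. If the partial quotients of $\xi$ are at most $m$, the sum in (2) can be omitted.*

The constants depend neither on $\xi$ nor on $N_0$, and (1) needs no Diophantine hypothesis. This matters, because the partial quotients of an algebraic number might, for all we know, tend to infinity.

The exceptional set has to depend on $N_0$. Indeed, Baire's theorem provides numbers $\xi$ for which every $x=(\xi+j)/m$ satisfies $\limsup D_N(1,x)/N=1$.

By averaging over $m$ too, we can treat much rarer words.

**Theorem 2.** *For every $\varepsilon>0$ there exist $\delta>0$ and $X_0$ with the following property. Let $\xi$ be irrational and let $X\ge X_0$. For all but at most $\varepsilon X^2$ pairs of integers $0\le j<m\le X$, the number $x=(\xi+j)/m$ satisfies one of the following two conditions:*

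(i) *every word $W$ with $q(W)\le X^\delta$ occurs infinitely often in the expansion of $x$;*

(ii) $B(x)\ge\exp(X^\delta)$.

*In both cases, $B(x)>X^\delta-1$.*

A power of $X$ is the right order here. The quantity $\liminf q\|qx\|$ lies between $1/(B(x)+2)$ and $1/B(x)$, and it changes by a factor at most $m$ from $\xi$ to $x$. Hence
$$
B(\xi)/m-2\le B(x)\le m(B(\xi)+2). \tag{3}
$$

In an integer base, results of this kind go back to Mahler [18] and to Alon and Peres [4]. For continued fractions, the Gauss–Kuzmin statistics were established for most rationals $j/m$ by David and Shapira [9], with a polynomial rate in [8], and for sequences of quadratic numbers by Aka and Shapira [3]. Einsiedler, Fishman and Shapira [10] proved that $\sup_kB(k\xi)$ is infinite for every irrational $\xi$. The closest work is that of Aka and Gonen Cohen [2], who use the equidistribution of Hecke neighbours to find the Gauss–Kuzmin statistics in suitably selected windows and to study $B$.

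Theorem 1 also rests on Hecke operators, but it controls whole initial segments of any prescribed length. Theorem 2 uses in addition the expansion in $\mathrm{SL}_2(\mathbf F_p)$, which was applied to Zaremba's problem in [19].

## 3. Applications to algebraic numbers

The *denominator* of an algebraic number $\alpha$ is the least positive integer $m$ such that $m\alpha$ is an algebraic integer. Its *house* is the largest modulus of its conjugates. Its *size* is the maximum of the two.

Fix $d\ge2$, and let $\mathcal A(X)$ be the finite set of real algebraic numbers of degree $d$ and size at most $X$. Everything below remains true if $\mathcal A(X)$ is instead the set of irrational elements of size at most $X$ in a fixed real number field of degree $d$.

### 3.1. The statistical laws

**Theorem 3.** *Let $W$ be a word and let $\varepsilon>0$. There exist $\delta>0$ and $X_0$ such that the following holds for $X\ge X_0$ and $N_0\ge\log X$. Apart from a proportion at most $X^{-\delta}$, the elements of $\mathcal A(X)$ satisfy (1), and (2) with $X^\delta$ in place of $m^\delta$, for every integer $N$ with $N_0\le N\le N_0\exp(X^\delta)$.*

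Since $N_0$ is arbitrary, this gives information on the tails of the expansions.

**Corollary 1.** *With the same notation, all but a proportion at most $X^{-\delta}$ of the elements $\alpha$ of $\mathcal A(X)$ satisfy*
$$
\liminf_{N\to\infty}\left|\frac{D_N(W,\alpha)}N-\gamma(W)\right|\le\varepsilon .
$$

Thus every given word occurs with positive upper frequency in almost every algebraic number. Moreover, if its frequency always exists, then it tends to $\gamma(W)$ in probability as $X\to\infty$.

### 3.2. Large partial quotients and complexity

**Theorem 4.** *For every $\varepsilon>0$ there exists $\delta>0$ such that, for large $X$, all but a proportion at most $\varepsilon$ of the elements of $\mathcal A(X)$ satisfy (i) or (ii) of Theorem 2. In particular, they have infinitely many partial quotients larger than $X^\delta-1$.*

Hence a typical algebraic number either has extremely large partial quotients infinitely often, or has maximal complexity at small lengths. Indeed, under (i), all the $k^n$ words of length $n$ on $\{1,\ldots,k\}$ recur infinitely often as soon as $(k+1)^n\le X^\delta$.

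## 4. Proof of Theorem 1

Let $\mathcal X=\mathrm{SL}_2(\mathbf R)/\mathrm{SL}_2(\mathbf Z)$ be the space of lattices of covolume one, with its invariant probability measure $\mu$. We use the supremum norm on $\mathbf R^2$, so that $|\det(v,w)|\le2\|v\|\|w\|$. Let $\lambda(\Lambda)\le1$ be the least norm of a non-zero vector of $\Lambda$, and put $g_t=\mathrm{diag}(e^t,e^{-t})$.

Let $U(r)$ be the set of $h\in \mathrm{SL}_2(\mathbf R)$ such that all entries of $h-I$ have modulus less than $r$. It is stable under inversion, and $U(r/3)U(r/3)\subset U(r)$ for $r\le1$.

The Hecke operators are defined by
$$
\mathcal T_kf(\Lambda)=\frac1{\sigma(k)}\sum_{[\Lambda:\Lambda']=k}f(k^{-1/2}\Lambda'),
$$
where $\sigma(k)$ is the sum of the divisors of $k$. We need two known results.

**Theorem A.** *For $f\in L^2(\mathcal X)$ and $k\ge1$, we have $\|\mathcal T_kf-\int f\,d\mu\|_2\ll k^{-1/5}\|f\|_2$.*

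This is a weak form of the bounds towards the Ramanujan conjecture; see [7].

**Theorem B.** *For every word $W$ and every $\varepsilon>0$ there is $\kappa>0$ such that the set of $y\in(0,1)$ with*
$$
|D_k(W,y)-\gamma(W)k|>\varepsilon k\quad\text{or}\quad|\log q_k(y)-\beta k|>\varepsilon k
$$
*has Lebesgue measure $O(e^{-\kappa k})$.*

See [15] for the first inequality and [11] for the second.

We first turn Theorem A into a pointwise estimate. It is important that (5) below is non-trivial until $\lambda$ is almost as small as $m^{-1/2}$.

**Lemma 1.** *Let $0<r\le1$, and let $E,F\subset\mathcal X$ with $E$ measurable and $U(r)F\subset E$. Let $\Delta\in\mathcal X$ and $\lambda=\lambda(\Delta)$. Then*
$$
\mathcal T_m1_F(\Delta)\le\mu(E)+O(m^{-1/5}r^{-3/2}\lambda^{-3}), \tag{4}
$$
$$
\mathcal T_m1_F(\Delta)\ll m^{o(1)}\bigl(\mu(E)+r^{-3/2}(m\lambda^2)^{-1/10}\bigr), \tag{5}
$$
*uniformly in $r$, $E$, $F$ and $\Delta$.*

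**Proof.** The lattice $\Delta$ has a basis of vectors of norm $O(1/\lambda)$. So $h\mapsto h\Delta$ is injective on $U(r')$, where $r'=cr\lambda^2$ and $c$ is a small constant. Its image has measure $\gg r'^3$, and on this image $\mathcal T_m1_E\ge\mathcal T_m1_F(\Delta)$. Theorem A now gives (4).

Put $Q=m\lambda^2\le m$. We may assume that $Q\ge1$. If $\lambda\ge Q^{-1/30}$, then (5) follows from (4). If $r\le3Q^{-1/15}$, then (5) is trivial. In the remaining case we have $\lambda^2<r/3$.

Take a basis $(e,f)$ of $\Delta$ of determinant one with $\|e\|=\lambda$. The sublattices of index $m$ are spanned by $de$ and $af+be$, where $ad=m$ and $0\le b<d$. At most $m^{1+o(1)}Q^{-1/4}$ of them have $a>Q^{1/4}$.

Fix $a\le Q^{1/4}$, and put $e'=m^{-1/2}de$ and $f'=m^{-1/2}af$. Then $\|e'\|^2=Q/a^2\ge Q^{1/2}$. For $s\in\mathbf R/\mathbf Z$, let $\Lambda(s)$ be the lattice spanned by $e'$ and $f'+se'$. We must count the $b$ with $\Lambda(b/d)\in F$.

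The map $z\mapsto z+s'\det(e',z)e'$ sends $\Lambda(s)$ to $\Lambda(s+s')$. It lies in $U(r/3)$ for $|s'|\le1/d$, because $\|e'\|^2/d\le\lambda^2$. Hence our count is at most
$$
d\int_0^11_{F'}(\Lambda(s))\,ds,\qquad\text{where } F'=U(r/3)F .
$$

Put $k=\lceil\|e'\|^2\rceil$. The lattices $\Lambda(s+i/k)$, for $0\le i<k$, are distinct rescaled sublattices of index $k$ of the lattice $\Delta'\in\mathcal X$ spanned by $k^{-1/2}e'$ and $k^{1/2}(f'+se')$. The first of these vectors has norm between $1/2$ and $1$, so $\lambda(\Delta')\ge1/2$. Applying (4) to $\Delta'$, $F'$ and $r/3$, we see that the integral is at most
$$
\frac{\sigma(k)}k\bigl(\mu(E)+O(r^{-3/2}Q^{-1/10})\bigr).
$$
Summing over $d$ proves (5). ∎

For an irrational $x$, put
$$
\Lambda_x=\{(qx-b,q):b,q\in\mathbf Z\},\qquad v_n=(q_nx-p_n,q_n).
$$
Two consecutive vectors $v_n$ form a basis of $\Lambda_x$, and $1/(2q_{n+1})<|q_nx-p_n|<1/q_{n+1}$. For $0\le j<m$, the lattices
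$$
\mathrm{diag}(m,1)\,\Lambda_{(\xi+j)/m}=\{(q\xi-b,q):b\equiv-jq\bmod m\} \tag{6}
$$
are distinct sublattices of index $m$ of $\Lambda_\xi$.

For $t\ge0$, let $n(t)$ be the largest $n$ with $q_n\le e^t$. To a *window* $[t,t+L]$ we attach the numbers
$$
\nu=n(t+L)-n(t),\qquad D=D_{n(t+L)}(W,x)-D_{n(t)}(W,x).
$$
Since $q_{n+2}\ge2q_n$, we always have $0\le D\le\nu\le3L+2$. Fix $W$ and a real number $\theta$ with $0<\theta\le1/10$. The window is called *regular* for $x$ if
$$
|\beta\nu-L|\le\theta L\qquad\text{and}\qquad|D-\gamma(W)\nu|\le\theta L .
$$

**Lemma 2.** *There is $\eta\in(0,1)$, depending only on $W$ and $\theta$, with the following property. For every large $L$ there is a measurable set $E\subset\mathcal X$, with $\mu(E)\ll e^{-\eta L}$, such that $U(e^{-8L})g_t\Lambda_x\subset E$ whenever $[t,t+L]$ is not regular for $x$.*

**Proof.** Put $k=\lfloor(1-\theta/4)L/\beta\rfloor$ and $k'=\lfloor(1+\theta/4)L/\beta\rfloor$. Consider the irrationals $y\in(0,1)$ for which the three quantities
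$$
|\log q_k(y)-\beta k|,\qquad|\log q_{k'}(y)-\beta k'|,\qquad|D_k(W,y)-\gamma(W)k|
$$
are at most $\theta L/10$. For large $L$, they are the irrational points of a union of intervals $I_V$, with $V$ of length $k'$ and $q(V)\le e^{2L}$. There are at most $2e^{4L}$ such intervals.

Let $J$ be the complement of their union in $[0,1]$, and let $J'$ be the $e^{-5L}$-neighbourhood of $J$. By Theorem B, the measure of $J'$ is $O(e^{-\kappa L})$ for some $\kappa\in(0,1]$. Put $\eta=\min(\theta/10,\kappa/3)$ and $R=e^{\eta L}$.

Write vectors as $v=(v',v'')$. Let $E$ be the set of lattices which have

* either a primitive vector $v$ with $|v'|<2/R$ and $|v''|<2$,
* or a basis $(v,w)$ with $\|v\|<2$ and $|w'/v'|\in J'$.

In terms of the columns $v,w$ of a matrix, the Haar measure of $\mathrm{SL}_2(\mathbf R)$ is a multiple of $dv'\,dv''\,d(w'/v')$. In the first case we can complete $v$ to a basis of determinant one with $0\le w'/v'<1$, except on the null set $v'=0$. Hence $\mu(E)\ll R^{-1}+e^{-\kappa L}\ll e^{-\eta L}$.

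Now let $n=n(t)$, $v=g_tv_n$ and $w=g_tv_{n+1}$. We have $\|v\|\le1$ and
$$
y:=|w'/v'|=[0;a_{n+2},a_{n+3},\ldots].
$$
If $|v'|<1/R$, then $U(e^{-8L})g_t\Lambda_x\subset E$. Otherwise $e^t<q_{n+1}\le Re^t$, so $\|w\|\le R$. An element of $U(e^{-8L})$ then changes $y$ by $O(R^2e^{-8L})$, and the same inclusion holds if $y\in J$.

There remains the case $|v'|\ge1/R$ and $y\notin J$. From
$$
q_{n+1}q_i(y)\le q_{n+1+i}\le2q_{n+1}q_i(y)
$$
we get $q_{n+1+k}\le e^{t+L}<q_{n+1+k'}$, that is, $k<\nu\le k'$. Therefore $|\beta\nu-L|\le\theta L/4$ and
$$
|D-\gamma(W)\nu|\le\theta L/10+k'-k\le\theta L.
$$
The window is then regular. ∎

Let $\xi$ be irrational and let $m$ be large in terms of $W$ and $\theta$. Put
$$
H=\tfrac12\log m,\qquad L=\theta H/50,\qquad\Delta_t=g_{t-H}\Lambda_\xi,\qquad\varphi(t)=-\log\lambda(\Delta_t).
$$
By (6), the lattices $g_t\Lambda_{(\xi+j)/m}$ are distinct rescaled sublattices of index $m$ of $\Delta_t$. The function $\varphi$ is $1$-Lipschitz, and $\varphi(0)=H$.

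We sort the windows $[iL,(i+1)L]$, $i\ge0$, into three classes, which do not depend on $j$. A window is *low* if $\varphi(iL)\le(1-2\theta)H$, *high* if $\varphi(iL)\ge(1+2\theta)H$, and *intermediate* otherwise. We shall see that low windows are usually regular and that high windows contain no convergent. The next lemma shows that intermediate windows are rare.

**Lemma 3.** *There are infinitely many low windows. If $A$ of the first $I$ windows are low, then at most $402+17\theta A$ of them are intermediate.*

**Proof.** Let $\mathcal C$ be a connected component of $\{t\ge0:\varphi(t)>1\}$. Two vectors of $\Delta_t$ of norm less than $1/e$ are proportional. So a single vector $z\in\Lambda_\xi$ gives the minimum throughout $\mathcal C$, and on $\mathcal C$ the function $\varphi$ has at most two linear pieces, of slopes $1$ and $-1$.

The first coordinate of $z$ is not zero, since $\xi$ is irrational. Thus $\mathcal C$ is bounded, and the first assertion follows.

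As $4\theta H=200L$, at most $402$ intermediate windows start in $\mathcal C$. Suppose that one does, and that $0\notin\mathcal C$. Then $\varphi=1$ at the left endpoint of $\mathcal C$. So at least
$$
\bigl((1-2\theta)H-1\bigr)/L-1\ge25/\theta
$$
low windows start in $\mathcal C$ before that intermediate window. Summing over the components gives the second assertion. ∎

**Proof of Theorem 1.** If $[t,t+L]$ is low, then $m\lambda(\Delta_t)^2\ge e^{200L}$. Apply (5) with $r=e^{-8L}$, with the set $E$ of Lemma 2, and with $F=\{\Lambda:U(r)\Lambda\subset E\}$. The number of $j$ for which the window is not regular is at most
$$
m^{1+o(1)}(e^{-\eta L}+e^{-8L})\le m^{1-3\delta},\qquad\text{where }\delta=\eta\theta/400. \tag{7}
$$

If $[t,t+L]$ is high, then for every $x=(\xi+j)/m$ the lattice $g_t\Lambda_x$ contains $m^{1/2}\Delta_t$. It therefore has a non-zero vector of norm at most $m^{-\theta}=e^{-100L}$. With $n=n(t)$, the primitive vector $g_tv_n$ has norm at most $1$, so it is proportional to this short vector. Hence $\|g_tv_n\|\le m^{-\theta}$, which gives $q_n\le m^{-\theta}e^t$ and $q_{n+1}>m^\theta e^t/2$. Consequently
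$$
\nu=0,\qquad[t,t+L]\subset[\log q_n,\log q_{n+1}),\qquad a_{n+1}>m^\delta. \tag{8}
$$

For $N\ge\log m$, let $A_N$ be the power of two with $4\beta N/L\le A_N<8\beta N/L$. In the range of the theorem, $A_N$ takes at most $2m^\delta$ values. Discard $j$ if, for one of these values, more than $\theta A_N$ of the first $A_N$ low windows are not regular. By (7), we discard at most $2\theta^{-1}m^{1-2\delta}\le m^{1-\delta}$ integers.

Let $j$ be one of the remaining integers, and let $N$ lie in our range. Define $I$ by $IL<\log q_N\le(I+1)L$, so that $0<N-n(IL)\le3L+2$. Fewer than $A_N$ of the first $I$ windows are low, for otherwise
$$
N>n(IL)\ge(1-\theta)^2A_NL/\beta>N .
$$

Among the first $I$ windows, let $G$ be the number of regular low ones and $Z$ the number of high ones. Then $GL\ll N$. By Lemma 3 and the inequality $L\le\theta N/100$, there are $O(\theta N/L)$ other windows, and each of them has $D\le\nu\ll L$. Adding up the windows, we obtain
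$$
D_N(W,x)-\gamma(W)N=O(\theta N),\qquad\beta N=GL+O(\theta N),
$$
$$
\log q_N=GL+ZL+O(\theta N),
$$
with absolute constants. By (8), $ZL$ is at most the sum in (2). Taking for $\theta$ a small multiple of $\min(\varepsilon,1)$ proves (1) and (2).

Finally, suppose that the partial quotients of $\xi$ are at most $m$. Then $q\|q\xi\|>1/(m+2)$ for all $q\ge1$. Thus $\varphi(t)\le\frac12\log(m+2)$ for $t\ge0$, and $Z=0$. ∎

## 5. Proof of Theorem 2

We use two large prime factors of $m$. Division by the first destroys the long repetitions in the expansion. Division by the second then produces all short words, by means of the following consequence of the work of Helfgott [13] and of Bourgain and Gamburd [5].

**Theorem C.** *For every $c>0$ there is $c'>0$ such that the following holds for all large primes $p$. Let $\nu$ be a probability measure on $\mathrm{SL}_2(\mathbf F_p)$ with $\nu(g\Gamma)\le p^{-c}$ for every $g$ and every proper subgroup $\Gamma$. Then $\nu$ acts with norm at most $p^{-c'}$ on the functions of mean zero on $\mathbf P^1(\mathbf F_p)$.*

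**Proof.** Put $b=\min(c/2,1/4)$. Proposition 2 of [5] provides $b'>0$ such that $\|\rho*\rho\|_2<p^{-b'}\|\rho\|_2$ for every symmetric probability measure $\rho$ satisfying
$$
\|\rho\|_\infty<p^{-b},\qquad\|\rho\|_2>p^{-3/2+b},\qquad\rho*\rho(\Gamma)<p^{-b}\ \text{ for all proper }\Gamma .
$$
Let $\check\nu(g)=\nu(g^{-1})$. The convolution powers of $\check\nu*\nu$ inherit the hypothesis on cosets. So one of them, of order bounded in terms of $c$, has $\ell^2$-norm at most $p^{-5/4}$. A non-trivial irreducible representation has dimension at least $(p-1)/2$. By Plancherel's formula, this power acts on it with norm $O(p^{-1/4})$. ∎

In this section $\eta\in(0,1)$ is fixed, $X$ is large in terms of $\eta$, and
$$
T=\lfloor X^{\eta/10}\rfloor,\qquad K=\lfloor T^{1/2}\rfloor,\qquad Y=\exp(T^{1/4}).
$$
We call a number *tame* if its expansion contains infinitely often some word of length $T$, with letters at most $Y$, which has no factor $V^K$ with $V$ non-empty.

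For a word $V$, let $G(V)$ be the product, in order, of the matrices $\left(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\right)$ over its letters $a$. Thus
$$
(v_{n+k-1},v_{n+k})=(v_{n-1},v_n)\,G(a_{n+1}\ldots a_{n+k}). \tag{9}
$$

**Lemma 4.** *Let $x$ be irrational. For all primes $p\le X$ with at most $T^5$ exceptions, there are at most $T^4$ integers $0\le j<p$ such that $B((x+j)/p)\le Y$ and $(x+j)/p$ is not tame.*

**Proof.** Call a pair $(p,j)$ *bad* if it has the last two properties. Choose $t_0$ so large that, for every bad pair, the following holds for $(x+j)/p$ from the index $n(t_0)-1$ onwards: the partial quotients are at most $Y$, and any $T$ consecutive ones contain a $K$-th power.

Fix a bad pair, and let $a_i$, $q_i$, $v_i$ refer to $(x+j)/p$. The $T$ letters after the index $n(t_0)$ contain a factor $a_{n+1}\ldots a_{n+Ku}=V^K$, where $V$ has length $u$. The vectors $z_i=\mathrm{diag}(p,1)v_i$ span the sublattice of $\Lambda_x$ attached to $j$ by (6).

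By (9), there is $C\in \mathrm{SL}_2(\mathbf R)$ which preserves this sublattice and satisfies
$$
Cz_i=z_{i+2u}\qquad(n-1\le i\le n+(K-2)u).
$$
It is conjugate to $G(V^2)$, so its trace is an integer between $3$ and $2(Y+1)^{2u}$. Also $pC\Lambda_x\subset\Lambda_x$.

Put $n'=n+\lfloor K/2\rfloor u$ and $t=\lfloor\log q_{n'}\rfloor$, and call $(t,u)$ the *type* of the pair. There are $O(T^2\log Y)$ types. We claim that matrices of the same type commute, even if they come from different primes.

The coordinates of $g_tz_{n'-1}$ and $g_tz_{n'}$ have modulus between $Y^{-O(1)}$ and $Y^{O(1)}$. The modulus of the slope of $z_i$ increases with $i$, and is multiplied by at least $4$ when $i$ increases by $2$. Hence $g_tz_n$ and $g_tz_{n+2u}$ are horizontal up to an angle $Y^{O(1)}2^{-Ku/3}$. Likewise $g_tz_{n+(K-2)u}$ and $g_tz_{n+Ku}$ are vertical up to such an angle. It follows that $g_tCg_{-t}$ differs by $O(Y^{O(u)}2^{-Ku/3})$ from a diagonal matrix with entries at most $(Y+1)^{2u}$.

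Let $C'$ come from a bad pair $(p',j')$ of the same type. The matrix $pp'g_t(CC'-C'C)g_{-t}$ maps $g_t\Lambda_x$ into itself, and its entries are $O(Y^{O(u)}2^{-Ku/3})$. Since $K/\log Y$ is large, it sends $g_tz_{n'-1}$ and $g_tz_{n'}$ to vectors whose determinants with both $g_tz_{n'-1}$ and $g_tz_{n'}$ have modulus less than $1$. These determinants are integers, so they vanish, and the claim follows.

The matrices of a given type are therefore units of one real quadratic field. By the bound for the traces, there are $O(T\log Y)$ of them. Altogether we have $O(T^3\log^2Y)$ matrices.

If $C$ preserves three sublattices of index $p$, then it preserves their sum $\Lambda_x$ and acts on $\Lambda_x/p\Lambda_x$ as a scalar. Then $p$ divides $(\mathrm{tr}\,C)^2-4\ne0$. This happens for $O(T^4\log^3Y)$ primes in all. For any other prime, each matrix accounts for at most two values of $j$. ∎

**Lemma 5.** *There is $\delta>0$, depending only on $\eta$, with the following property. Let $x$ be tame. For all primes $p\in(X^\eta,X]$ with at most $T^6$ exceptions, and for all but at most $p^{1-\delta}$ integers $0\le j<p$, every word $W$ with $q(W)\le X^\delta$ occurs infinitely often in the expansion of $(x+j)/p$.*

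**Proof.** Let $V$ be a word of length $T$ which shows that $x$ is tame. For even $t\le T$, let $G_t\in \mathrm{SL}_2(\mathbf Z)$ be the matrix of its prefix of length $t$.

We exclude the primes modulo which two of the $G_t$ coincide. We also exclude those which divide a non-zero integer of the form
$$
\mathrm{tr}\,[G(V')^2,G(V'')^2]-2,
$$
where $V'$, $V''$ are factors of $V$ of even length and the brackets denote the group commutator. In all we exclude $O(T^5\log Y)\le T^6$ primes. Let $p$ be one of the remaining primes.

*A coset $g\Gamma$ of a proper subgroup contains at most $K$ of the $G_t$.* Suppose that it contains $G_{t_0},\ldots,G_{t_K}$, with $t_0<\cdots<t_K$. Write $G_{t_{i-1}}^{-1}G_{t_i}=G(V_i)$, where $V_1\ldots V_K$ is a factor of $V$. These matrices lie in $\Gamma$, and $\#\Gamma>120$.

By Dickson's classification [20, §2], $\Gamma$ lies in a Borel subgroup or in the normalizer of a Cartan subgroup. In both cases, the squares of two of its elements have a commutator of trace $2$. By the choice of $p$, this holds over $\mathbf Z$ for the $G(V_i)$. Any two of them thus have a common eigenvector over $\mathbf C$.

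These matrices are positive, and their two eigenlines are Galois conjugate. So they all have the same positive eigenline, that is, the numbers $[0;V_i,V_i,\ldots]$ are all equal. The $V_i$ are then powers of a single word, and $V$ contains a $K$-th power. This is a contradiction.

*Many sublattices display a given word.* Let $q(W)\le X^\delta$, and put $r=c_0X^{-2\delta}$ with a small constant $c_0$. Let $y$ be the midpoint of $I_W$. Let $\Lambda_W\in\mathcal X$ be spanned by $(b,1/2)$ and $(-by,1)$, where $b=1/(1+y/2)$.

Every lattice in $U(r)\Lambda_W$ has a basis $(v,w)$ with $1/4<v''<w''$ and $-w'/v'\in I_W$. If this lattice is $g_\tau\Lambda_{x'}$, then such a basis comes from two consecutive convergents of $x'$, by [12, Theorem 172]. Hence $W$ occurs in the expansion of $x'$ after a convergent of denominator larger than $e^\tau/4$.

Consider an occurrence $V=a_{s+1}\ldots a_{s+T}$ in the expansion of $x$. For even $t\le T$, put
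$$
\tau_t=\log q_{s+t},\qquad M_t=g_{\tau_t}(v_{s+t-1},v_{s+t}).
$$
These matrices have entries of modulus at most $1$ and the same determinant $\pm1$. There is a set $\Theta$ of $\gg r^4T$ indices for which the $M_t$ lie in one cube of side $r/10$. If $M$ is one of these matrices, then $M_t\in U(r/3)M$ for $t\in\Theta$.

For $\ell\in\mathbf P^1(\mathbf F_p)$, let $Z_\ell\subset\mathbf Z^2$ be the corresponding sublattice of index $p$, and put
$$
S=\{\ell:\ p^{-1/2}MZ_\ell\in U(r/3)\Lambda_W\}.
$$
Apply (4), with radius $r/9$, to the complements $F$ of $U(r/3)\Lambda_W$ and $E$ of $U(r/9)\Lambda_W$. Since $\lambda(M\mathbf Z^2)\ge1/2$, we get
$$
\frac{\#S}{p+1}\ge\mu(U(r/9)\Lambda_W)-O(p^{-1/5}r^{-3/2})\gg r^3,
$$
provided that $\delta\le\eta/400$, as we assume.

*Conclusion.* Write the sublattice of $\Lambda_x$ attached to $j$ as $(v_{s-1},v_s)Z_{\ell_j}$. By (6) and (9), if $\ell_j\in G_tS$ for some $t\in\Theta$, then
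$$
g_{\tau_t+\frac12\log p}\,\Lambda_{(x+j)/p}=p^{-1/2}M_tZ_{G_t^{-1}\ell_j}\in U(r)\Lambda_W .
$$

Let $\nu$ be the uniform measure on the $G_t$ with $t\in\Theta$. It gives every coset of a proper subgroup a mass $O(r^{-4}K/T)$, which is at most $p^{-\eta/40}$. Let $c'$ be given by Theorem C for $c=\eta/40$.

Let $S'$ be the complement of $\bigcup_{t\in\Theta}G_tS$. Since $\nu*1_S$ vanishes on $S'$, Theorem C gives
$$
\#S\cdot\#S'\le p^{-2c'}(p+1)^2 .
$$
Thus $\#S'\ll p^{1-2c'}X^{6\delta}$. There are at most $2X^{2\delta}$ words $W$. If $\delta$ is small enough in terms of $\eta$, it follows that, for all but at most $p^{1-\delta}$ integers $j$, all these words occur in $(x+j)/p$ after a convergent of denominator larger than $q_s/4$.

If one of the words occurs only finitely often in $(x+j)/p$, then $j$ is among these exceptions for every large $s$. As $s$ can be taken arbitrarily large, the lemma follows. ∎

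**Proof of Theorem 2.** By Turán's inequality, we can choose $\eta$ such that, for large $X$, all but $\varepsilon X/2$ integers $m\le X$ have two distinct prime factors larger than $X^\eta$.

If $B(\xi)>Y/(2X)$, then (3) gives (ii) for all pairs, with any $\delta\le\eta/50$. Otherwise (3) shows that $B((\xi+j)/m)\le Y$ for all pairs, and we now assume this.

For a pair $(j,m)$ and a divisor $k$ of $m$, let $j_k$ be the least non-negative residue of $j$ modulo $k$, and put $x_k=(\xi+j_k)/k$. If $kp$ divides $m$, then $x_{kp}=(x_k+i)/p$. For fixed $m$ and $j_k$, the integer $i$ is uniformly distributed in $\{0,\ldots,p-1\}$.

Discard the pair if, for some $k$ and some prime $p>X^\eta$ with $kp\mid m$, the prime $p$ is exceptional for $x_k$ in Lemma 4 or, when $x_k$ is tame, in Lemma 5. Given $k$ and $j_k$, there are at most $2T^6$ choices for $p$, then $X^{1-\eta}/k$ for $m$, and then $X/k$ for $j$. So we discard $O(T^6X^{2-\eta}\log X)=o(X^2)$ pairs.

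For each $m$ with two distinct prime factors $p,p'>X^\eta$, fix a factorization $m=kpp'$, and consider the pairs not yet discarded. By Lemma 4, the number $x_{kp}$ is tame except for at most $mT^4X^{-\eta}$ values of $j$. By Lemma 5, the number $x_m$ then satisfies (i) except for at most $mX^{-\eta\delta}$ further values. The total number of exceptional pairs is at most $\varepsilon X^2/2+o(X^2)$. ∎

## 6. Proofs of Theorems 3 and 4

Let $P(R)$ be the number of real algebraic integers of degree $d$ and house at most $R$. For large $R$ we have $P(R)\asymp R^\kappa$, where $\kappa=d(d+1)/2$.

The upper bound follows by counting minimal polynomials. For the lower bound, fix a monic polynomial with $d$ distinct roots in $(0,1)$. Then count the monic integer polynomials, Eisenstein at $2$, whose $i$-th coefficient divided by $R^i$ is close to that of the fixed polynomial. In the case of a fixed field, counting lattice points gives the same estimate with $\kappa=d$.

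We claim that
$$
\#\mathcal A(X)\gg X^{2\kappa+1}. \tag{10}
$$
Let $C$ be a large constant, and let $m\in[X/2,X]$ have no prime factor below $C$. There are $\gg X$ such $m$. If $\omega$ is an algebraic integer and $\omega/m$ has denominator less than $m$, then $\omega/p$ is integral for some prime $p\mid m$. Among the $\omega$ counted by $P(mX)$, this happens at most
$$
\sum_{p\mid m}P(mX/p)\le P(mX)/2
$$
times, since $\kappa\ge2$. This proves (10).

An element of $\mathcal A(X)$ of denominator $m$ can be written in $m$ ways as
$$
(\xi+j)/m,\qquad0\le j<m, \tag{11}
$$
where $\xi$ is one of the $O(X^{2\kappa})$ integers counted by $P(2X^2)$.

**Proof of Theorem 3.** Let $\delta_1<1$ be given by Theorem 1, and put $\delta=\delta_1/3$. There are $O(X^{2\kappa+1/2})$ elements of denominator less than $X^{1/2}$. For each larger denominator $m$, Theorem 1 and (11) show that there are $O(m^{-\delta_1}X^{2\kappa})$ exceptional elements. The total is $O(X^{2\kappa+1-\delta_1/2})$, and we conclude by (10). ∎

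**Proof of Corollary 1.** An element which fails the conclusion violates (1) for every large $N$. Since $\mathcal A(X)$ is finite, one value of $N$ serves for all such elements. Apply Theorem 3 with $N_0=N$. ∎

**Proof of Theorem 4.** Let $\varepsilon_1>0$, and apply Theorem 2 with $\varepsilon_1^2$ to each $\xi$ counted by $P(2X^2)$. By (11), there are $O(\varepsilon_1X^{2\kappa+1})$ exceptional elements of denominator at least $\varepsilon_1X$. There are also only $O(\varepsilon_1X^{2\kappa+1})$ elements of smaller denominator. In view of (10), it suffices to take for $\varepsilon_1$ a small multiple of $\varepsilon$. ∎
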